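\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\bz}{\bar z}
\newcommand{\Hm}{\mathcal{H}^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The Rad\'o--Kneser--Choquet theorem without curvature assumptions]{The Rad\'o--Kneser--Choquet theorem for $p$-harmonic mappings without curvature assumptions}
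\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}. Let $1<p<\infty$. We prove that a $p$-harmonic map from an arbitrary Riemannian disc into a simple surface is a diffeomorphism in the interior whenever it takes the boundary homeomorphically onto a convex curve. No sign of curvature, smallness of the target, minimality or boundary smoothness is required. For $p>2$ the assumption on the target is sharp: conjugate points produce stable solutions that fold. For $p>2$ we also show that every homotopy class of diffeomorphisms between compact oriented surfaces, the target being closed or having convex boundary, contains a $p$-harmonic homeomorphism that is a diffeomorphism in the interior.

The proof rests on a doubling estimate for the differential, which follows from the connectedness of the preimages of half-planes. It allows us to blow up at a zero of the differential and to exclude the Euclidean limit.}

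\tableofcontents

\section{Introduction}

\noindent A basic problem of geometric function theory is to decide from boundary values alone whether a solution of an elliptic system is injective. The model result is the Rad\'o--Kneser--Choquet (RKC) theorem, see \cite[Chapter 3]{Du}: \emph{the harmonic extension of a homeomorphism from the unit circle onto a convex curve is a diffeomorphism of the open disc.}

For harmonic maps between surfaces, univalence was proved by Schoen and Yau \cite{SY} for nonpositively curved targets, and by Jost \cite{J1} for targets in a geodesic ball of controlled radius. Jost and Schoen \cite{JS} constructed harmonic diffeomorphisms between closed surfaces with arbitrary metrics. In the plane there are versions for linear equations in divergence form \cite{AN1}, for pairs of scalar $p$-Laplace equations \cite{AS,IO2}, and for the coupled $p$-harmonic system, due to Iwaniec, Koski and Onninen \cite{IKO}.

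We study critical points of the energy
\[
\mathbb E(u)=\int_M|Du|^p\,dV_M,\qquad 1<p<\infty,
\]
for maps between surfaces. To our knowledge, the best result for $p\neq2$ is the theorem of Adamowicz, J\"a\"askel\"ainen and Koski \cite[Theorem 1.1]{AJK}. It concerns minimizers with $p\geq2$. The domain must have nonpositive curvature, and the target must be small and have nonnegative curvature. The boundary data must be regular, and the minimizer is assumed to be $C^{1,\alpha}$ up to the boundary.

\smallskip

Our aim is to remove these restrictions and to find the right condition on the target. All metrics are smooth. By a \emph{$p$-harmonic map} we mean a $C^1$ weak solution of the Euler--Lagrange system of $\mathbb E$; continuous local minimizers are of this kind. A surface $S$ without boundary is called \emph{simple} if, for every $x\in S$, the map $\exp_x$ is a diffeomorphism from its domain of definition onto $S$. Examples are the open hemisphere, all sufficiently small geodesic balls, and all complete simply connected surfaces without conjugate points. So is the interior of any compact disc that has strictly convex boundary and no conjugate points \cite[Section 3.8]{PSU}. We make two assumptions.
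\begin{enumerate}
\item[(A1)] $M$ is a closed topological disc whose interior carries a Riemannian metric.
\item[(A2)] $N$ is a geodesically convex closed Jordan domain in a simple surface $S$.
\end{enumerate}

\begin{theorem}[The RKC theorem]\label{main}
Let $1<p<\infty$ and assume (A1) and (A2). Let $u:M\to S$ be continuous in $M$ and $p$-harmonic in $\inte M$, and suppose that $u$ maps $\partial M$ homeomorphically onto $\partial N$. Then $u$ is a homeomorphism of $M$ onto $N$ and a $C^\infty$-diffeomorphism of $\inte M$ onto $\inte N$.
\end{theorem}

We call a geodesic ball $B(y,r)$ \emph{small} if $4r$ is below the injectivity radius at $y$, the ball $B(y,4r)$ is simple, and the geodesic circles about $y$ in it are strictly convex. This holds for all sufficiently small $r$. The next corollary contains the main theorem of \cite{AJK}.

\begin{cor}\label{cor-min}
Let $1<p<\infty$, let $M$ be a compact Riemannian disc, and let $N$ be a convex closed Jordan domain in a small ball of a closed surface $N'$. Let $u\in W^{1,p}(M,N')$ be continuous (which is automatic for $p>2$) and minimize $\mathbb E$ for its boundary values, which are a homeomorphism onto $\partial N$. Then the conclusion of Theorem~\ref{main} holds. If moreover $\partial M$ is $C^2$, $u\in C^{1,\alpha}(M)$ and the tangential derivative of $u$ does not vanish, then $J_u\neq0$ on $\partial M$ as well.
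\end{cor}

Applying Theorem~\ref{main} to the local preimage of a small ball, we obtain the analogue of the theorem of Lewy and Heinz \cite{He}.

\begin{cor}\label{lewy}
For $1<p<\infty$, a $p$-harmonic local homeomorphism between arbitrary Riemannian surfaces is a $C^\infty$ local diffeomorphism.
\end{cor}

Convexity of $N$ is needed already in the classical theorem. Conjugate points are an obstruction too.

\begin{theorem}[Sharpness]\label{sharp}
Let $p>2$ and let $N$ be a compact Riemannian disc with smooth strictly convex boundary in which two interior points are conjugate. Then there are a compact Riemannian disc $M$ and a locally minimizing $p$-harmonic map $u:M\to N$, continuous in $M$, that maps $\partial M$ homeomorphically onto $\partial N$ and whose Jacobian takes both signs.

Consequently, let $S$ be the interior of a compact disc with smooth strictly convex boundary. For $p>2$, the conclusion of Theorem~\ref{main} holds for all $M$ and all discs $N\subset S$ with smooth strictly convex boundary if and only if $S$ has no conjugate points.
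\end{theorem}

If we ask only for one injective solution, then conjugate points and topology cause no difficulty. The following is the theorem of Jost and Schoen \cite{JS} for $p>2$.

\begin{theorem}[Existence]\label{exist}
Let $p>2$ and let $M,N$ be compact connected oriented Riemannian surfaces. Assume that $\partial N$ is empty or has nonnegative geodesic curvature. Let $\phi:M\to N$ be a homeomorphism of class $W^{1,p}$. Then $\mathbb E$ attains its minimum among the $W^{1,p}$-homeomorphisms homotopic to $\phi$ relative to $\partial M$. Every such minimizer is a $p$-harmonic $C^\infty$-diffeomorphism of $\inte M$ onto $\inte N$.
\end{theorem}

The main difficulty is the set where $Du=0$, on which the system degenerates. In \cite{IKO,AJK} it is excluded by a global minimum principle for $|Du|^{p-2}J_u$, and the signs of the curvatures enter there. We use a topological property instead. A maximal geodesic divides a simple surface into two open \emph{half-planes}. We call a map into $S$ \emph{unimodal} if the preimage of each half-plane is connected or empty.

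\begin{theorem}\label{key}
Let $1<p<\infty$, let $\Om$ be an open disc with a Riemannian metric, and let $S$ be simple. Let $u:\Om\to S$ be a nonconstant unimodal $p$-harmonic map with relatively compact image. Then $Du$ vanishes nowhere. Moreover, either $u(\Om)$ lies in a geodesic or $J_u$ vanishes nowhere.
\end{theorem}

We now describe the plan of the paper and the ideas it borrows. Sections~\ref{sec-geo} and~\ref{sec-sys} are preparatory. In Section~\ref{sec-level} we bound the flux of a unimodal map through the preimage of a geodesic. In Section~\ref{sec-doubling} a length--area argument, in the spirit of Koebe's distortion theorem, turns this bound into a doubling inequality for $|Du|$. These two estimates are the main new ingredients.

Doubling gives nontrivial Euclidean blow-ups, which we study in Section~\ref{sec-entire}. There we use conjugate maps \cite{AL}, the quasiregularity of $p$-harmonic gradients \cite{BI,Ma}, the index argument of \cite{AN2}, and the Euclidean minimum principle of \cite{IKO}, which we reprove in Appendix~\ref{app-min}. The study of preimages of lines goes back to Kneser, and its combination with the Hartman--Wintner theorem to Heinz \cite{He}. A related topological theorem is due to Petrunin and Stadler \cite{PS}: saddle maps onto discs with unique geodesics are monotone if their boundary values are. It gives neither injectivity nor information on the Jacobian.

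Section~\ref{sec-proofs} proves Theorems~\ref{key} and~\ref{main} and Corollary~\ref{cor-min}. Section~\ref{sec-exist} proves Theorem~\ref{exist} by the replacement method of \cite{JS}, in the setting of monotone maps used in \cite{IO1}. Section~\ref{sec-sharp} proves Theorem~\ref{sharp}.

Three questions are left open. We prove Theorem~\ref{sharp} only for $p>2$. Its examples are local minimizers, and we do not know whether absolute minimizers can fold. Finally, we do not prove differentiability up to the boundary.

\section{Differential geometry on simple surfaces}\label{sec-geo}

\noindent Let $(S,h)$ be simple. Then $S$ is diffeomorphic to the plane, any two points are joined by exactly one geodesic, and maximal geodesics are properly embedded.

\begin{lem}\label{arc}
If $N$ is as in (A2) and $H$ is a half-plane, then $\partial N\cap H$ is connected or empty.
\end{lem}
\begin{proof}
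Let $\gamma=\partial H$. If $\gamma$ meets $\inte N$, then by convexity the segment $\gamma\cap N$ meets $\partial N$ only at its ends, and the two arcs of $\partial N\setminus\gamma$ lie on opposite sides of $\gamma$. Otherwise $\partial N\setminus\gamma$ lies on one side, and it is the complement in $\partial N$ of the connected set $N\cap\gamma$.
\end{proof}

Let $K\subset S$ be compact and let $\gamma$ be a maximal geodesic. Choose $x\in\gamma$ so that one of the two closed rays of $\gamma$ from $x$ misses $K$. Off this ray we have polar coordinates about $x$,
\[
h=dR^2+f(R,\theta)^2d\theta^2,\qquad f>0,\quad -\pi<\theta<\pi,
\]
with $\theta=0$ on the other ray. We call $\theta$ an \emph{angle function} for $\gamma$ on $K$; then $-\theta$ is one too. Fix $\theta_0>0$ with $|\theta|<\pi-\theta_0$ on $K$. For $|t|<\theta_0$, the sets $K\cap\{\theta>t\}$ and $K\cap\{\theta<t\}$ are the intersections of $K$ with two half-planes. Since the radial lines are geodesics,
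\begin{equation}\label{hess}
\operatorname{Hess}\theta(\partial_R,\partial_R)=0.
\end{equation}

The following vector field replaces the constant fields of the Euclidean plane.

\begin{lem}\label{field}
There is a smooth function $\beta$ near $K$, with $\beta\geq1$ on $K$, such that for every $|t|<\theta_0$ the field $X=(\theta-t)R\,\partial_R+\beta\,\partial_\theta$ satisfies $\frac12\mathcal L_Xh\geq d\theta^2$ on $K\cap\{\theta\geq t\}$.
\end{lem}
\begin{proof}
A direct computation gives
\[
\tfrac12\mathcal L_Xh=(\theta-t)\,dR^2+(R+f^2\beta_R)\,dR\,d\theta+\big(f^2\beta_\theta+ff_\theta\beta+(\theta-t)Rff_R\big)\,d\theta^2 .
\]
Fix a small $R_0>0$ and put $\beta=e^{L(\theta+\pi+1)}-\int_{R_0}^R s\,f(s,\theta)^{-2}\,ds$. The mixed term vanishes. On $K$ the last coefficient is $(Lf^2+ff_\theta)e^{L(\theta+\pi+1)}+O(1)$, with the error independent of $L$ and $t$. It remains to take $L$ large.
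\end{proof}

\section{The $p$-harmonic system and its regularity}\label{sec-sys}

\noindent By uniformization, an open Riemannian disc is a simply connected domain $\Om\subset\C$ with a metric $\sigma|dz|^2$. In such coordinates, $|Du|$ and all derivatives and integrals refer to the Euclidean metric in $\Om$. The energy is then $\int\sigma^{1-p/2}|Du|^p$. We write
\[
\lambda=\sigma^{1-p/2}|Du|^{p-2},\qquad Z=\{Du=0\}.
\]
Expressions such as $\lambda Du$ are set equal to zero on $Z$, which makes them continuous. A $C^1$ map is $p$-harmonic if, for every smooth vector field $X$ on the target,
\begin{equation}\label{weak}
\dv\big(\lambda\,u^*X^\flat\big)=\lambda\,\tr u^*\big(\tfrac12\mathcal L_Xh\big)
\end{equation}
in the sense of distributions. Here $u^*X^\flat$ has components $h(X(u),\partial_ku)$. In conformal coordinates on the target, with Euclidean norms, the system reads
\begin{equation}\label{coord}
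\dv\big(|Du|^{p-2}Du\big)=F,\qquad |F|\leq C|Du|^{p-1}\ \text{ locally},
\end{equation}
because $Du$ is locally bounded. We use the following known results, valid for $1<p<\infty$.

\begin{enumerate}
\item[(R1)] A continuous map that minimizes $\mathbb E$ on small discs is $C^{1,\alpha}_{loc}$ and $p$-harmonic \cite{HL,Lu}.
\item[(R2)] A solution of $\dv(|Du|^{p-2}Du)=F\in L^\infty(B_2)$ satisfies
$\|Du\|_{C^\alpha(B_1)}\leq C(\osc_{B_2}u+\|F\|_\infty^{1/(p-1)})$, see \cite{U,T,BCDKS}. By Schauder theory, a $p$-harmonic map is therefore smooth outside $Z$.
\item[(R3)] Minimizers of $\int(\ep^2+|DU|^2)^{p/2}$ with values in $\R^2$ have interior $C^{1,\alpha}$ bounds in terms of their energy, uniformly in $\ep\in[0,1]$. They are smooth if $\ep>0$. If $\ep=0$, then $|DU|^{(p-2)/2}DU\in W^{1,2}_{loc}$. See \cite{U,AF,Ha}.
\end{enumerate}

\begin{lem}\label{grad}
If $u$ is $p$-harmonic near $z_0$, then for all sufficiently small concentric discs $B_r\subset B_{2r}$ near $z_0$,
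\[
\sup_{B_r}|Du|+r^\alpha[Du]_{C^\alpha(B_r)}\leq Cr^{-1}\osc_{B_{2r}}u .
\]
\end{lem}
\begin{proof}
Let $\delta(z)=\dist(z,\partial B_{2r})$ and $\Theta=\sup_{B_{2r}}\delta|Du|$. Applying (R2) and \eqref{coord} on the discs $B(z,\delta(z)/2)$ gives $\Theta\leq C\osc_{B_{2r}} u+Cr^{1/(p-1)}\Theta$. For small $r$ the last term is absorbed. A second application of (R2) gives the H\"older bound.
\end{proof}

We also need two planar facts. The first is the Hartman--Wintner theorem \cite{HW}, and the second is the theorem of turning tangents, applied to $\Gamma$ and $\Phi(\Gamma)$.
\begin{enumerate}
\item[(P1)] If $w\in C^2$ is nonconstant on a domain and $|\Delta w|\leq C|\nabla w|$ locally, then near each point $z_1$ we have $w_z=c(z-z_1)^{n-1}(1+o(1))$ with $c\neq0$ and $n\geq1$. In particular, critical points are isolated and $\nabla w$ has negative index at each of them.
\item[(P2)] Let $\Phi$ be a $C^1$ map into $\R^2$ that is injective on the closed region bounded by a smooth Jordan curve $\Gamma$, and let $J_\Phi>0$ on $\Gamma$. Then $\nabla(\xi\cdot\Phi)$ has winding number zero along $\Gamma$ for every $\xi\neq0$.
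\end{enumerate}

\section{Geometry of $p$-harmonic maps and their level sets}\label{sec-level}

\noindent In this section $\Om\subset\C$ is a simply connected domain and $u:\Om\to S$ is $p$-harmonic with image in a compact set $K$. We fix an angle function $\theta$ on $K$ and put $v=\theta\circ u$. Constants depend only on $S$, $K$ and $\theta$.

\subsection{A flux inequality and the maximum principle}

\begin{lem}\label{flux}
Let $|t|<\theta_0$ and $w=\pm(v-t)$. Let $P\subset\Om$ be a polygonal path or the empty set, and let $G\Subset\Om$ be a union of components of $\{w>0\}\setminus P$. Let $\Sigma$ be the set of points of $\partial G\setminus P$ at which $\nabla w\neq0$. Then
\[
\int_G\lambda|\nabla w|^2+\int_\Sigma\lambda|\nabla w|\,d\Hm\leq C\int_P\lambda|Du|\,ds .
\]
\end{lem}
\begin{proof}
By symmetry let $w=v-t$. Take $X$ from Lemma~\ref{field} and put
\[
Y=\lambda\,u^*X^\flat=\lambda\big(wR\,\nabla R+f^2\beta\,\nabla w\big),
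\]
where $R,f,\beta$ are composed with $u$. This field is continuous and $|Y|\leq C\lambda|Du|$. On $\{w>0\}$ we have, by \eqref{weak},
\[
\dv Y\geq\lambda|\nabla w|^2,\qquad Y\cdot\nabla w\geq c\lambda|\nabla w|^2-Cw\lambda|Du|^2 .
\]
Let $\zeta_\ep=\min\{\dist(\cdot,P)/\ep,1\}$, or $\zeta_\ep=1$ if $P$ is empty. Since $\partial G\subset\{w=0\}\cup P$, the function $\eta=\mathbf 1_G\,\zeta_\ep\min\{w/\delta,1\}$ is Lipschitz with compact support. Testing with it gives
\[
\int_G\eta\lambda|\nabla w|^2+\frac c\delta\int_{G\cap\{w<\delta\}}\zeta_\ep\lambda|\nabla w|^2
\leq C\int_{G\cap\{w<\delta\}}\lambda|Du|^2+\frac1\ep\int_{\{\dist(\cdot,P)<\ep\}}|Y| .
\]
As $\delta\to0$, the first term on the right tends to zero. Near a point of $\Sigma$ the set $G$ coincides with $\{w>0\}$. So, by the coarea formula, the lower limit of the second term on the left is at least $c\int_\Sigma\zeta_\ep\lambda|\nabla w|\,d\Hm$. Now let $\ep\to0$. The upper limit of the last term is at most $2\int_P|Y|\,ds$.
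\end{proof}

\begin{cor}[Maximum principle]\label{maxp}
For $|t|<\theta_0$, no component of $\{v>t\}$ or of $\{v<t\}$ is relatively compact in $\Om$.
\end{cor}
\begin{proof}
On such a component, Lemma~\ref{flux} with $P=\emptyset$ gives $\nabla v=0$. But $v=t$ on its boundary.
\end{proof}

\subsection{Saddles} We need a notion of saddle that is stable under uniform convergence.

\begin{defn}
A continuous function $w$ has a \emph{saddle} in a closed Jordan domain $D$ if there are paths $\gamma_+,\gamma_-$ in $D$, whose endpoints alternate along $\partial D$, such that $w>\max_{\gamma_-}w$ at both ends of $\gamma_+$ and $w<\min_{\gamma_+}w$ at both ends of $\gamma_-$.
\end{defn}

A locally uniform limit of functions without saddles has no saddles. On the other hand, for $n\geq2$ and $c\ne0$ the function $\Re(cz^n)+o(|z|^n)$ has a saddle in every small disc about $0$: take each of $\gamma_\pm$ to consist of two suitable radii. Saddles are preserved by homeomorphic changes of the variable.

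\begin{lem}\label{nosaddle}
If $u$ is unimodal, then $v$ has no saddle in any $D\subset\Om$ on which $|v|<\theta_0$.
\end{lem}
\begin{proof}
Otherwise choose $t_+$ strictly between $\max_{\gamma_-}v$ and the values at the ends of $\gamma_+$. Choose $t_-$ strictly between $\min_{\gamma_+}v$ and the values at the ends of $\gamma_-$. The paths meet, so $t_-<t_+$. Close $\gamma_+$ by a path in $\{v>t_+\}$, and close $\gamma_-$ by a path in $\{v<t_-\}$. Each added path misses the other closed curve. Thus two closed curves in the plane have intersection number $\pm1$, which is impossible.
\end{proof}

\subsection{The flux through a level set} The next lemma bounds the flux through a possibly very long piece of a level set by the cost of joining just two of its points.

\begin{lem}\label{level}
Let $u$ be unimodal and $|t|<\theta_0$. Let $A$ be a Borel subset of $\{v=t,\ \nabla v\neq0\}$. Suppose that any two points of $A$ are joined by a polygonal path $P\subset\Om$ with $\int_P\lambda|Du|\,ds\leq s$. Then
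\[
\mu(A):=\int_A\lambda|\nabla v|\,d\Hm\leq Cs .
\]
\end{lem}
\begin{proof}
We may assume that $A$ is compact and $\mu(A)>0$; then $\mu$ is finite and has no atoms on $A$. The open sets $D^\pm=\{\pm(v-t)>0\}$ are connected. Near each point of $A$ they are the two sides of a $C^1$ arc.

For distinct $x,y,z\in A$, say that $x$ and $y$ \emph{enclose} $z$ if there are paths $\Gamma^\pm$ from $x$ to $y$, lying in $D^\pm$ apart from their ends, such that the loop $\Gamma^+-\Gamma^-$ has nonzero winding number about $z$. This is an open condition on the triple.

Among any three distinct points of $A$, one is enclosed by the other two. Indeed, join the three points by an embedded tripod in $D^+$ and by another in $D^-$. The union consists of three arcs with common ends, each passing through one of the points. One of these arcs lies inside the Jordan curve formed by the other two.

By Fubini's theorem there are therefore $x,y\in A$ such that the set $A'$ of points they enclose has $\mu(A')\geq\mu(A)/3$. Join $x$ to $y$ by a path $P$ as in the statement. Clearly $\mu(A'\cap P)\leq Cs$.

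Let $z\in A'\setminus P$, with paths $\Gamma^\pm$ as above. One of the loops $\Gamma^\pm-P$ has nonzero winding number about $z$; say it is $\Gamma^--P$. The component $G$ of $D^+\setminus P$ adjacent to $z$ misses this loop. Hence the loop has nonzero winding number about every point of $G$, and since $\Om$ is simply connected, $G\Subset\Om$. Thus each point of $A'\setminus P$ lies on the boundary of a relatively compact component of $D^+\setminus P$ or of $D^-\setminus P$. Applying Lemma~\ref{flux} to finite unions of these components gives $\mu(A'\setminus P)\leq Cs$.
\end{proof}

\section{The doubling estimate}\label{sec-doubling}

\noindent Let $u$ be as in Theorem~\ref{key} and fix $z_0\in\Om$. Let $\theta_1,\theta_2$ be angle functions on $\overline{u(\Om)}$ for two distinct geodesics through $u(z_0)$. They are local coordinates near $u(z_0)$. Put $v_i=\theta_i\circ u$. Choose $r_0$ so small that on $B_*=B(z_0,9r_0)\Subset\Om$ Lemma~\ref{grad} applies, $|v_i|<\theta_0$, and $|Du|$ is comparable to $|\nabla v_1|+|\nabla v_2|$. Constants may now depend on $u$ and $z_0$.

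\begin{lem}\label{area}
Let $z_1\in B_*$ and let $E\subset B_*$ be a Borel set. Suppose that each point of $E$ is joined to $z_1$ by a polygonal path $P\subset B_*$ with $\int_P|Du|\,ds\leq a$ and $\int_P|Du|^{p-1}ds\leq b$. Then $\int_E|Du|^p\leq Cab$.
\end{lem}
\begin{proof}
The set $v_i(E)$ lies in an interval of length $Ca$. By the coarea formula and Lemma~\ref{level},
\[
\int_E\lambda|\nabla v_i|^2=\int_\R\int_{E\cap\{v_i=t\}}\lambda|\nabla v_i|\,d\Hm\,dt\leq Cab .
\]
Add these inequalities for $i=1,2$.
\end{proof}

\begin{prop}\label{doubling}
There is $C_0$ such that for all $z_1\in B(z_0,r_0)$ and $0<r<r_0$,
\begin{equation}\label{dbl}
\sup_{B(z_1,2r)}|Du|\leq C_0\sup_{B(z_1,r)}|Du| .
\end{equation}
\end{prop}
\begin{proof}
Write $B_\rho=B(z_1,\rho)$ and take any $\Lambda_0>\sup_{B_r}|Du|$. Fix $L\geq2$ with $L^{p-1}\geq2$, and set
\[
\Lambda_j=L^j\Lambda_0,\qquad \varrho_j=\frac{|Du|}{\Lambda_j}+\Big(\frac{|Du|}{\Lambda_j}\Big)^{p-1},\qquad d_j(z)=\inf_P\int_P\varrho_j\,ds .
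\]
The infimum is over polygonal paths in $B_{8r}$ from $z_1$ to $z$. The function $d_j$ is Lipschitz and $|\nabla d_j|\leq\varrho_j$ almost everywhere. Also $d_{j+1}\leq d_j/2$, and $d_0\leq2r$ on $B_r$. Hence for $j\geq1$ we have $d_j\leq r$ on $B_r$, and the sets
\[
E_j=\{z\in B_{8r}: r<d_j(z)<2r\}
\]
are pairwise disjoint. Lemma~\ref{area}, with $a=2r\Lambda_j$ and $b=2r\Lambda_j^{p-1}$, gives $\int_{E_j}(|Du|/\Lambda_j)^p\leq Cr^2$. Put $e_j=|E_j|/r^2$ and $p'=p/(p-1)$. By H\"older's inequality,
\begin{equation}\label{upper}
\int_{E_j}\varrho_j\leq Cr^2\big(e_j^{1/p'}+e_j^{1/p}\big).
\end{equation}

Let $\omega=\max_i\sup_{B_{4r}}|v_i-v_i(z_1)|$, and note that $|v_i-v_i(z_1)|\leq C_1\Lambda_jd_j$ on $B_{8r}$. Consider an index $j\geq1$ with $2C_1\Lambda_jr<\omega$. By Corollary~\ref{maxp} there is a path from $B_{4r}$ to $\partial B_{8r}$ on which $|v_i-v_i(z_1)|>2C_1\Lambda_jr$ for some $i$. So the function
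\[
\psi=\min\{(d_j/r-1)_+,1\}
\]
vanishes on $B_r$ and takes the value $1$ on each circle $\partial B_\rho$ with $4r<\rho<8r$. If $\psi\geq\frac12$ on one entire such circle, integration along radii gives $\int|\nabla\psi|\geq\pi r$. Otherwise $\psi$ oscillates by at least $\frac12$ on each of them, and $\int|\nabla\psi|\geq2r$. In both cases
\[
\int_{E_j}\varrho_j\geq r\int_{B_{8r}}|\nabla\psi|\geq2r^2,
\]
and \eqref{upper} yields $e_j\geq c>0$.

Since $\sum_je_j\leq64\pi$, there are at most $64\pi/c$ such indices. Therefore $\omega\leq C\Lambda_0r$, and Lemma~\ref{grad} gives $\sup_{B_{2r}}|Du|\leq C\Lambda_0$. Finally let $\Lambda_0$ decrease to $\sup_{B_r}|Du|$.
\end{proof}

Iterating \eqref{dbl} shows that the interior of $Z$ is closed in $\Om$. As $u$ is nonconstant, \emph{$Z$ has empty interior}.

\section{Entire solutions of the Euclidean system}\label{sec-entire}

\noindent Fix $C_0$. Let $\mathcal F$ be the family of nonconstant $p$-harmonic maps $U:\C\to\R^2$, for the Euclidean metrics, with the following two properties.
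\begin{enumerate}
\item[(i)] $U$ satisfies \eqref{dbl} for all $z_1\in\C$ and all $r>0$.
\item[(ii)] No function $\xi\cdot U$, $\xi\in\R^2$, has a saddle.
\end{enumerate}
The family is invariant under similarities of the domain and of the target. By (i), $|DU|$ has polynomial growth. By (i) and (R2), the members with $U(0)=0$ and $\sup_{B_1}|DU|=1$ form a compact set in $C^1_{loc}$.

\begin{prop}\label{entire}
If $U\in\mathcal F$, then $DU$ vanishes nowhere.
\end{prop}

The last step of the proof uses the following lemma.

\begin{lem}\label{inside}
Let $U:\C\to\R^2$ be $p$-harmonic and let $\Gamma$ be a smooth Jordan curve. Suppose that $J_U>0$ on $\Gamma$ and that each $\nabla(\xi\cdot U)$, $\xi\neq0$, has winding number zero along $\Gamma$. Then $DU\neq0$ inside $\Gamma$.
\end{lem}
\begin{proof}
On a large disc containing $\Gamma$, let $U_\ep$ minimize $\int(\ep^2+|DU_\ep|^2)^{p/2}$ with the boundary values of $U$. By strict convexity and (R3), $U_\ep\to U$ in $C^1_{loc}$. So for small $\ep$ the map $U_\ep$ satisfies the same hypotheses on $\Gamma$.

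Each function $\xi\cdot U_\ep$ solves $\dv(\lambda_\ep\nabla w)=0$, where $\lambda_\ep=(\ep^2+|DU_\ep|^2)^{(p-2)/2}$ is smooth and positive. By (P1) it has no critical point inside $\Gamma$. Hence $J_{U_\ep}>0$ there. By Lemma~\ref{minp}, inside $\Gamma$ we have
\[
(\ep^2+|DU_\ep|^2)^{p/2}\geq\lambda_\ep J_{U_\ep}\geq\min_\Gamma\lambda_\ep J_{U_\ep}.
\]
Letting $\ep\to0$ gives $|DU|^p\geq\min_\Gamma|DU|^{p-2}J_U>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{entire}]
Define the conjugate map $\widetilde U$ by $\nabla\widetilde U^k=|DU|^{p-2}\nabla^\perp U^k$, $k=1,2$. It is $p'$-harmonic, its differential has the same zero set $Z$ as $DU$, and $J_{\widetilde U}/|D\widetilde U|^2=J_U/|DU|^2$ outside $Z$. Put $W=U$ if $p\leq2$ and $W=\widetilde U$ if $p>2$. Then $W$ is $q$-harmonic, where $q=\min\{p,p'\}$.

The matrix $DW$ is a locally Lipschitz function of $|DU|^{(p-2)/2}DU$, so $W\in C^1\cap W^{2,2}_{loc}$ by (R3). If $V$ is a component of $\C\setminus Z$, then $DW$ vanishes on $\partial V$. Hence
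\begin{equation}\label{cut}
\mathbf 1_VDW\in C^0\cap W^{1,2}_{loc}(\C),\qquad D(\mathbf 1_VDW)=\mathbf 1_VD^2W .
\end{equation}
We use the standard theory of planar quasiregular maps \cite{AIM}.

\smallskip
\noindent\emph{Step 1. If $J_U$ vanishes at a point outside $Z$, then $U$ is affine.}

Let $V$ be the component of $\C\setminus Z$ containing that point. Some nonzero linear combination of $U^1,U^2$ has a critical point there. By (P1) and (ii), it is constant on $V$. After a rigid motion of the target, $U=(v,0)$ on $V$. Then $W^1$ is a scalar $q$-harmonic function on $V$ with nonzero gradient, and its equation gives
\[
|W^1_{z\bz}|\leq\frac{|q-2|}{q}\,|W^1_{zz}|\quad\text{on }V .
\]
By \eqref{cut}, the function $g=\mathbf 1_VW^1_z$ is quasiregular on $\C$, or a nonzero constant. Its zeros are thus isolated. Hence $\C\setminus V$ is discrete, and $U=(v,0)$ on $\C$.

Suppose that $g(z_1)=0$. Then $g$ has positive index at $z_1$, and so $\nabla v$ has negative index there. The map $\Phi=(v,\widetilde U^1)$ has Jacobian $|\nabla v|^p$, which is positive except at isolated points. Its fibres are therefore countable, and its local degrees are positive, so it is light and open. By Sto\"ilow's theorem, $\Phi-\Phi(z_1)=\chi^n$ near $z_1$, with a local homeomorphism $\chi$. Property (ii) forces $n=1$. But then (P2) shows that the index of $\nabla v$ is zero, a contradiction.

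So $g$ has no zeros. Write $g=g_0\circ\chi_0$, with $g_0$ entire and $\chi_0$ a quasiconformal homeomorphism of $\C$. Both $g$ and $\chi_0^{-1}$ have polynomial growth. Thus $g_0$ is a polynomial without zeros, that is, a constant. Hence $W$ and $U$ are affine.

\smallskip
From now on we suppose that $Z\neq\emptyset$. Then $U$ is not affine, so $J_U\neq0$ outside $Z$.

\smallskip
\noindent\emph{Step 2. There is $c>0$ such that $|J_U|\geq c|DU|^2$ everywhere.}

Otherwise there are $z_n\notin Z$ with $J_U(z_n)/|DU(z_n)|^2\to0$. Since $Z\neq\emptyset$, there is a closed disc centred at $z_n$ on which $\max|DU|=2\min|DU|$. Rescale this disc to the unit disc and normalize. A subsequence converges to some $U_\infty\in\mathcal F$ with $\max|DU_\infty|=1$ and $\min|DU_\infty|=\frac12$ on $\overline B_1$, and with $J_{U_\infty}(0)=0$. This contradicts Step~1 applied to $U_\infty$.

\smallskip
\noindent\emph{Step 3. The set $Z$ is totally disconnected.}

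Let $V$ be a component of $\C\setminus Z$. After a reflection of the target, $J_U>0$ on $V$. By \eqref{cut}, the field $\mathbf 1_VDW$ is curl free, so it is the differential of a nonconstant $C^1$ map of $\C$. This map is quasiregular by Step~2, and so its Jacobian is positive almost everywhere. Thus $V$ has full measure, and $V=\C\setminus Z$. It follows that $U$ and $W$ are quasiregular. In particular, $W$ has discrete fibres.

By the Morse--Sard theorem of Bourgain, Korobkov and Kristensen \cite{BKK}, a function in $C^1\cap W^{2,1}_{loc}(\R^2)$ maps its critical set to a set of measure zero. So both components of $W$ are constant on every continuum in $Z$. Such a continuum must be a point.

\smallskip
\noindent\emph{Step 4. Conclusion.}

Let $z_1\in Z$. Since $U$ is quasiregular, $U-U(z_1)=\chi^n$ near $z_1$, and again (ii) forces $n=1$. So $U$ is injective on a disc about $z_1$. The set $Z$ is closed and totally disconnected, so this disc contains a smooth Jordan curve $\Gamma$ that surrounds $z_1$ and misses $Z$. By (P2) and Lemma~\ref{inside}, $DU(z_1)\neq0$. This contradiction completes the proof.
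\end{proof}

\section{The proofs of Theorems~\ref{key} and~\ref{main}}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{key}]
Suppose that $Du(z_0)=0$. Take conformal coordinates on $S$ centred at $u(z_0)$ in which $h$ is Euclidean at the origin. Since $Z$ has empty interior, $m(r)=\sup_{B(z_0,r)}|Du|$ is positive. Put
\[
u_r(\zeta)=\frac{u(z_0+r\zeta)}{r\,m(r)} .
\]
By Proposition~\ref{doubling} and Lemma~\ref{grad}, a sequence of these maps with $r\to0$ converges in $C^1_{loc}(\C)$ to a map $U$. We have $\sup_{B_1}|DU|=1$ and $DU(0)=0$. The right-hand side of \eqref{coord} for $u_r$ is $O(r|Du_r|^{p-1})$, so $U$ solves the Euclidean system. Property (i) follows from Proposition~\ref{doubling}.

Given $\xi\neq0$, let $\theta$ be an angle function for the geodesic through $u(z_0)$ perpendicular to $\xi$. The functions $\theta(u(z_0+r\zeta))/(r\,m(r))$ converge locally uniformly to a nonzero multiple of $\xi\cdot U$. So (ii) follows from Lemma~\ref{nosaddle}. Thus $U\in\mathcal F$, contrary to Proposition~\ref{entire}.

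Hence $Z=\emptyset$ and $u$ is smooth. Suppose that $J_u(z_1)=0$. Let $\gamma$ be the geodesic through $u(z_1)$ tangent to the range of $Du(z_1)$, and let $v=\theta\circ u$ for an angle function $\theta$ of $\gamma$. Then $v$ and $\nabla v$ vanish at $z_1$. By \eqref{weak} with $X=\operatorname{grad}\theta$, and by \eqref{hess},
\begin{equation}\label{drift}
|\dv(\lambda\nabla v)|\leq C\lambda|Du||\nabla v| .
\end{equation}
By (P1), either $v$ has a saddle near $z_1$ or $v\equiv0$. Lemma~\ref{nosaddle} excludes the first case, so $u(\Om)\subset\gamma$.
\end{proof}

We prove Theorem~\ref{main} in a form that also covers domains with irregular boundary.

\begin{prop}\label{exhaust}
Assume (A2). Let $\Om$ be a Riemannian surface without boundary, and let $u:\Om\to S$ be $p$-harmonic with relatively compact image. Let $G_k\subset\Om$ be closed topological discs such that every compact subset of $\Om$ lies in $\inte G_k$ for all large $k$. Suppose that there are homeomorphisms $\phi_k:\partial G_k\to\partial N$ with $\sup_{\partial G_k}\dist(u,\phi_k)\to0$. Then $u$ is a $C^\infty$-diffeomorphism of $\Om$ onto $\inte N$.
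\end{prop}
\begin{proof}
The surface $\Om$ is an open disc. We first show that $u$ is unimodal. Let $H$ be a half-plane and let $\theta$ be an angle function for $\partial H$ on $\overline{u(\Om)}\cup N$, positive on $H$. Put $v=\theta\circ u$. Given $z,z'\in u^{-1}(H)$, choose $t>0$ with $3t<\min\{v(z),v(z'),\theta_0\}$. For large $k$ we have $z,z'\in\inte G_k$, and $|v-\theta\circ\phi_k|<t$ on $\partial G_k$.

By Corollary~\ref{maxp}, both $z$ and $z'$ are joined to $\partial G_k$ within $\{v>3t\}$. The joining paths end in the set $\{\theta\circ\phi_k>2t\}$. This set is connected by Lemma~\ref{arc}, and $v>t$ on it. So $z$ and $z'$ lie in the same component of $u^{-1}(H)$.

For $y\notin\partial N$ and large $k$, the degree of $u|_{G_k}$ at $y$ is $\pm1$ if $y\in\inte N$, and $0$ if $y\notin N$. In particular $u(\Om)$ does not lie in a geodesic. By Theorem~\ref{key}, $u$ is smooth and $J_u$ has a constant sign. Hence each point of $\inte N$ has exactly one preimage, and points outside $N$ have none. As $u$ is open, it also omits $\partial N$.
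\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Identify $M$ topologically with the closed unit disc. Apply Proposition~\ref{exhaust} with $\Om=\inte M$, $G_k=\{|\zeta|\leq1-1/k\}$ and $\phi_k(\zeta)=u(\zeta/|\zeta|)$. It follows that $u:M\to N$ is a continuous bijection, and hence a homeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-min}]
Let $B(y,r)$ be the small ball. By Lemma~\ref{retract}, $u(M)\subset\overline B(y,r)$. By (R1), Theorem~\ref{main} applies with $S=B(y,4r)$.

For the last assertion we argue as in \cite[Section 6]{AJK}. Let $z_0\in\partial M$. The geodesic tangent to $\partial N$ at $u(z_0)$ supports $N$. So it has an angle function for which $v=\theta\circ u$ is negative in $\inte M$ and zero at $z_0$. Near $z_0$ we have $Du\neq0$. There \eqref{drift} shows that $v$ solves a uniformly elliptic equation in divergence form, with H\"older continuous leading coefficients and bounded drift. The boundary point lemma for such equations \cite[Theorem 1.1]{Sa} shows that the normal derivative of $v$ at $z_0$ is nonzero. Thus the normal derivative of $u$ is transversal to $\partial N$, while its tangential derivative is a nonzero tangent vector of $\partial N$. Hence $J_u(z_0)\neq0$.
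\end{proof}

\section{Existence of $p$-harmonic diffeomorphisms}\label{sec-exist}

\noindent We use the theorem of Youngs \cite{Y}, in the form stated in \cite[Section 1]{IO1}: a continuous surjection between homeomorphic compact oriented surfaces is a uniform limit of homeomorphisms if and only if its fibres are connected.

\begin{proof}[Proof of Theorem~\ref{exist}]
Let $\mathcal M$ be the class of maps in $W^{1,p}(M,N)$ that are homotopic to $\phi$ relative to $\partial M$ and are uniform limits of homeomorphisms. Since $p>2$, sequences of bounded energy are equicontinuous, so $\mathbb E$ attains its minimum on $\mathcal M$. It suffices to prove that every minimizer $u\in\mathcal M$ is a homeomorphism, and a $p$-harmonic diffeomorphism in the interior.

Extend $N$ to a closed surface $N'$ and fix $y\in N$. Choose a small ball $B=B(y,r)$ in $N'$ such that the sets $N_\rho=N\cap\overline B(y,\rho)$, $\rho\leq r$, are convex closed Jordan domains. This is possible by the assumption on $\partial N$. Put $\Om=u^{-1}(B)\setminus\partial M$. Let $g$ be any minimizer of $\mathbb E$ among the maps in $W^{1,p}(M,N')$ that agree with $u$ outside $\Om$. By Lemma~\ref{retract} and (R1), $g(\Om)\subset\overline B$ and $g$ is $p$-harmonic in $\Om$.

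Choose $r_k\uparrow r$ and homeomorphisms $u_k:M\to N$ with $\sup\dist(u_k,u)<r-r_k$. The interiors of the closed discs $G_k'=u_k^{-1}(N_{r_k})$ lie in $\Om$, and they contain any given compact subset of $\Om$ for large $k$. At a point of $\partial G_k'\setminus\partial M$ we have $\dist(u_k,y)=r_k$. So all limit points of the curves $\partial G_k'$ lie outside $\Om$, where $g=u$. Hence $\sup_{\partial G'_k}\dist(g,u_k)\to0$.

Shrink each $G_k'$ slightly to a closed disc $G_k\subset\inte G_k'$. Compose $u_k$ with homeomorphisms $\partial G_k\to\partial G_k'$ and $\partial N_{r_k}\to\partial N_r$ whose displacements are sufficiently small. This verifies the hypotheses of Proposition~\ref{exhaust}. Thus
\begin{equation}\label{repl}
g\ \text{ is a $p$-harmonic diffeomorphism of $\Om$ onto $\inte N_r$.}
\end{equation}

It follows that $g$ maps $M$ onto $N$, that its fibres over $B\cap N$ are points, and that its other fibres are those of $u$. By Youngs' theorem $g$ is a uniform limit of homeomorphisms. It is homotopic to $u$ relative to $\partial M$, along geodesics in $N_r$. So $g\in\mathcal M$ and $\mathbb E(u)\leq\mathbb E(g)$. Therefore $u$ is itself an admissible choice of $g$, and \eqref{repl} holds for $u$. Since $y$ was arbitrary, the proof is complete.
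\end{proof}

\section{Targets with conjugate points}\label{sec-sharp}

\noindent Let $N$ be as in the first part of Theorem~\ref{sharp}. By strict convexity, a shortest path in $N$ between two boundary points is a geodesic that meets $\partial N$ only at its ends, and does so transversally.

\begin{lem}\label{gap}
There are distinct $x,y\in\partial N$ and a point $y_*\in\inte N$ such that no shortest path from $x$ to $y$ passes through $y_*$, but such paths pass on both sides of $y_*$.
\end{lem}
\begin{proof}
Let $I_x(y)\subset(0,\pi)$ be the compact set of initial angles of the shortest paths from $x$ to $y$. Suppose that all these sets are intervals. The set $I_x(y)$ is upper semicontinuous in $y$, and it tends to $0$ or $\pi$ as $y$ tends to $x$ from one side or the other. By connectedness, $\bigcup_yI_x(y)=(0,\pi)$. So every geodesic entering $N$ is a shortest path until it leaves $N$.

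The unit vectors over $\inte N$ tangent to these geodesics form an open set, by transversality. The set is also closed, because the lengths are bounded. So every geodesic in $\inte N$ is part of a shortest path, and no two interior points are conjugate. This contradicts the hypothesis.

Hence some $I_x(y)$ has a gap. Distinct shortest paths from $x$ to $y$ meet only at their ends. Take $y_*$ in the open region between the two paths that correspond to the ends of the gap.
\end{proof}

The idea is to place two strong strips in the domain and to send them around $y_*$ in the wrong order.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Identify $N$ smoothly with the closed unit disc. Let
\[
M=[0,1]\times[0,5],\qquad Q_1=[0,1]\times[1,2],\qquad Q_2=[0,1]\times[3,4],\qquad Q=Q_1\cup Q_2 .
\]
For a map $u$ with $u(\partial M)\subset\partial N$ that omits $y_*$ on $Q$, consider the condition
\begin{equation}\label{wind}
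u|_{\partial([0,1]\times[0,t])}\ \text{ has winding number about $y_*$ equal to }
\begin{cases}1,&1\leq t\leq2,\\ 0,&3\leq t\leq4.\end{cases}
\end{equation}

Choose a Lipschitz map $g:M\to N$ as follows. It takes the left and right sides of $M$ to $x$ and $y$. It takes the bottom and top sides, with constant speed, onto the two arcs of $\partial N$, so that $g|_{\partial M}$ has degree one. On $Q_i$ it has the form $g(s,t)=\gamma_i(s)$, where $\gamma_i$ is a shortest path from $x$ to $y$ of constant speed. By Lemma~\ref{gap} we can choose $\gamma_1,\gamma_2$ so that \eqref{wind} holds.

Write $g=e^{i\vartheta}$ on $\partial M$, and let $e^{i\vartheta_0}$ be a Lipschitz homeomorphism $\partial M\to\partial N$ of degree one. Extend the single-valued function $\vartheta_0-\vartheta$ to a Lipschitz function $\psi$ on $M$, and put $g_k=e^{i\psi/k}g$. Then $g_k\to g$ in $W^{1,\infty}$, and each $g_k|_{\partial M}$ is a homeomorphism onto $\partial N$.

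Take smooth functions $0<w_k\leq1$ on $M$ with $w_k=1$ on $Q$ and $w_k\to0$ elsewhere. For the metric $w_k^{2/(2-p)}|dz|^2$, the energy is $\mathbb E_k(u)=\int_Mw_k|Du|^p$. Fix $\delta>0$ such that all shortest paths from $x$ to $y$ stay at distance more than $2\delta$ from $y_*$. Let $u_k$ minimize $\mathbb E_k$ among the maps in $W^{1,p}(M,N)$ that agree with $g_k$ on $\partial M$, satisfy $\dist(u,y_*)\geq\delta$ on $Q$, and satisfy \eqref{wind}. These conditions are closed under uniform convergence, and $g_k$ satisfies them for large $k$. So $u_k$ exists, and with $d=\dist(x,y)$,
\[
\limsup_k\int_Q|Du_k|^p\leq\lim_k\mathbb E_k(g_k)=2d^p .
\]

A subsequence converges on $Q$ uniformly, and weakly in $W^{1,p}$. On each $Q_i$ the limit joins $x$ to $y$ along horizontal lines, so its energy there is at least $d^p$. Equality must hold. Hence on $Q_i$ the limit is a shortest path, independent of $t$. Fix a large $k$ in the subsequence. Then $\dist(u_k,y_*)>2\delta$ on $Q$. So $u=u_k$ minimizes $\mathbb E_k$ among all uniformly close maps into $N$ with the same boundary values.

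In any extension of $N$, the nearest point retraction of a thin outer collar onto $N$ does not increase lengths, by strict convexity. Composing competitors with this retraction, and with the map $\Psi$ of Appendix~\ref{app-ret}, we see that $u$ minimizes on small discs without any constraint. By (R1) it is $p$-harmonic. By \eqref{wind}, its degree at $y_*$ is $1$ on $[0,1]\times[0,1]$ and $-1$ on $[0,1]\times[2,3]$. So $J_u$ takes both signs.

It remains to prove the equivalence. The surface $S$ is exhausted by the inner parallel discs, and these have strictly convex boundary. If $S$ has conjugate points, the first part applies to one of these discs. If it has none, their interiors are simple \cite[Section 3.8]{PSU}. A disc $N\subset S$ with strictly convex boundary lies in one of these interiors. It is convex there, since shortest paths in $N$ are geodesics. So Theorem~\ref{main} applies.
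\end{proof}

\appendix

\section{The minimum principle for the perturbed Euclidean system}\label{app-min}

\noindent The following result is due to Iwaniec, Koski and Onninen \cite{IKO}; see also \cite[Theorem 1.2]{AJK}. We include a short proof that covers all $1<p<\infty$.

\begin{lem}\label{minp}
Let $\ep>0$ and let $U$ be a smooth solution of $\dv(\lambda DU)=0$, where $\lambda=(\ep^2+|DU|^2)^{(p-2)/2}$. Suppose that $J_U>0$ on the closure of a bounded domain. Then $T=\lambda J_U$ attains its minimum over this closure on the boundary.
\end{lem}
\begin{proof}
Regard $U$ as complex valued. Put $A=\sqrt\lambda\,U_z$, $B=\sqrt\lambda\,\overline{U_{\bz}}$ and $\nu=-\frac12(\log\lambda)_z$. The system says that $A_{\bz}=\nu\bar B$ and $B_{\bz}=\nu\bar A$. Since $T=|A|^2-|B|^2$,
\[
T_z=A_z\bar A-B_z\bar B,\qquad T_{z\bz}=|\nu|^2T+|A_z|^2-|B_z|^2 .
\]
With $E=AB_z-BA_z$ this gives
\begin{equation}\label{TT}
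TT_{z\bz}=|T_z|^2+|\nu|^2T^2-|E|^2 .
\end{equation}

Let $Q=|A|^2+|B|^2=\frac12\lambda|DU|^2$. Then
\[
TQ_z=QT_z+2\bar A\bar BE+2\bar\nu ABT,\qquad\text{so}\qquad T|Q_z|\leq Q\big(|T_z|+|E|+|\nu|T\big).
\]
Moreover, $\log\lambda$ is a function of $\log Q$ whose derivative has modulus at most $\kappa=|p-2|/p<1$. Thus $2|\nu|\leq\kappa|Q_z|/Q$, and it follows that $|\nu|T\leq\kappa(|T_z|+|E|)$. Substituting this in \eqref{TT} and using $\kappa<1$, we obtain $TT_{z\bz}\leq C(p)|T_z|^2$. Hence $T^{-n}$ is subharmonic for large $n$.
\end{proof}

\section{A contraction onto a small ball}\label{app-ret}

\noindent The construction below is classical; compare \cite[Chapter 4]{J2} and \cite[Appendix B]{AJK}. Let $B=B(y,r)$ be a small ball in $N'$. In polar coordinates about $y$, set
\[
\Psi(R,\theta)=(R,\theta)\ \text{ for }R\leq r,\qquad \Psi(R,\theta)=\big(\tfrac12(3r-R),\theta\big)\ \text{ for }r\leq R\leq3r,
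\]
and let $\Psi=y$ elsewhere. Since the circles about $y$ are strictly convex, $f(R,\theta)$ is strictly increasing in $R$. So $\Psi:N'\to\overline B$ is $1$-Lipschitz and fixes $\overline B$, and its local Lipschitz constant is less than $1$ at each point outside $\overline B$.

\begin{lem}\label{retract}
Let $M$ be a compact connected surface and let $\Om\subset\inte M$ be open, $\Om\neq M$. Let $u\in W^{1,p}(M,N')$ be continuous, with $u(\partial\Om)\subset\overline B$. If $u$ minimizes $\mathbb E$ among the maps that agree with it outside $\Om$, then $u(\Om)\subset\overline B$.
\end{lem}
\begin{proof}
Replace $u$ by $\Psi\circ u$ in $\Om$. Minimality forces $Du=0$ almost everywhere in the open set $\Om\setminus u^{-1}(\overline B)$. So $u$ is constant on each component of this set. But the boundary of such a component is nonempty and is mapped into $\overline B$. Hence the set is empty.
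\end{proof}

\end{document}
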